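\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbf C}
\newcommand\Z{\mathbf Z}
\newcommand\dv{\operatorname{div}}
\begin{document}
\title{Special values of Heine's series: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Heine's series ${}_2\phi_1(a,b;c;q,x)$, with $a,b,c,x$ monomials in a free variable, is a finite sum of quotients of infinite $q$-products. We leave aside the resonant case, in which one of $a,b,c/a,c/b,x,abx/c$ is a fixed integral power of $q$. For every $q$ with $0<|q|<1$, all exponents and all complex coefficients, such a formula exists exactly when the series is contiguous to one of the classical quadratic families. The series is a single product only in the Bailey--Daum sum and its Heine transform. Thus, unlike the Gauss series, Heine's series has no non-resonant strange evaluations. We also treat the bilateral series ${}_2\psi_2$ and terminating sums.
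\end{abstract}
\tableofcontents

\section{Introduction}
Fix $q\in\C$ with $0<|q|<1$. Put $(X;q)_r:=\prod_{j=0}^{r-1}(1-Xq^j)$ and $(X)_\infty:=(X;q)_\infty$, and let $(X,X',\dots)_\infty$ denote a product of such symbols. The simplest summation formula for a $q$-series is the $q$-binomial theorem
\begin{equation}\label{bin}
\sum_{r=0}^\infty\frac{(a;q)_r}{(q;q)_r}x^r=\frac{(ax)_\infty}{(x)_\infty}.
\end{equation}
It holds because the sum $f(x)$ satisfies the first order equation $(1-x)f(x)=(1-ax)f(qx)$. In general, Heine's series
\[
\phi(a,b;c;x):=\sum_{r=0}^\infty\frac{(a;q)_r(b;q)_r}{(q;q)_r(c;q)_r}x^r
\]
satisfies only equations of second order. Its classical summation formulas are the $q$-Gauss sum and the Bailey--Daum sum (cf.\ 1.5 and 1.8 in [GR]):
\begin{align}
\phi(a,b;c;c/ab)&=\frac{(c/a,c/b)_\infty}{(c,c/ab)_\infty},\label{gauss}\\
\phi(a,b;aq/b;-q/b)&=\frac{(-q)_\infty(aq;q^2)_\infty(aq^2/b^2;q^2)_\infty}{(aq/b,-q/b)_\infty}.\label{BD}
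\end{align}

The Gauss series $F(a,b;c;x)$ has many further evaluations with one free parameter, traditionally called strange (cf.\ [GS]). An example is
\begin{equation}\label{strange}
F\Bigl(a,1-2a;\frac43-a;\frac19\Bigr)=\frac{3^{-a}\sqrt\pi\,\Gamma(4/3-a)}{2^{1/3-2a}\,\Gamma(2/3)\,\Gamma(7/6-a)}.
\end{equation}
Ebisu [Eb] obtained long tables of such identities by choosing a shift of the parameters and asking when the corresponding three term relation becomes a first order equation. Necessary conditions for them were found in [Iw], [BF] and [IK]. Yamaguchi [Ya] carried Ebisu's method over to $\phi$. The method examines one shift at a time, so it cannot show that a list is complete. For $\phi$, the only complete results that we know concern the shift of $x$ alone (cf.\ [Ro] and the appendix of [DV]). In this paper, we treat all shifts at once.

A {\bf monomial} is a function $\alpha u^n$ with $\alpha\in\C^\times$ and $n\in\Z$, and $n$ is its exponent. We write $X\equiv X'$ if $X/X'$ is a constant in $q^\Z$. A {\bf line} is a quadruple $(a,b,c,x)$ of monomials, not all constant. The quadruple of their exponents is its {\bf shift vector}. We work with the entire function
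\[
\Phi(a,b;c;x):=(c,x)_\infty\,\phi(a,b;c;x).
\]
A {\bf product term} is a meromorphic function $g\ne0$ on $\C^\times$ whose {\bf multiplier} $g(qu)/g(u)$ is rational. We say that $\Phi$ has a {\bf closed form} on a line if, after a substitution $u\mapsto u^N$ with $N\ge1$, it is a finite sum of product terms. If one term suffices, we say that it has a {\bf product formula}. These definitions allow rational factors, $q$-periodic factors, and quotients of products $(\alpha u^n;\pm q^s)_\infty$ with any rational $s>0$.

By analogy with [BF], we call a line {\bf resonant} if one of
\begin{equation}\label{six}
a,\quad b,\quad c/a,\quad c/b,\quad x,\quad abx/c
\end{equation}
is $\equiv1$. We call it {\bf quadratic} if, for some $\eta\in\{-1,\sqrt q,-\sqrt q\}$, both members of one of the pairs
\begin{equation}\label{pairs}
(c,\ a/b),\qquad(ax,\ bx/c),\qquad(bx,\ ax/c)
\end{equation}
are $\equiv\eta$. Our results are the following.

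\begin{thm}\label{main1}
On a non-resonant line, $\Phi$ has a closed form if and only if the line is quadratic. In that case two product terms suffice.
\end{thm}

\begin{thm}\label{main2}
On a non-resonant line, $\Phi$ has a product formula if and only if one of the pairs \eqref{pairs} equals $(-q,-1)$. The formula is then \eqref{BD}, possibly with $a$ and $b$ exchanged, or
\begin{equation}\label{q2}
\phi(a,-a;-q;x)=\frac{(a^2x;q^2)_\infty}{(x;q^2)_\infty}.
\end{equation}
\end{thm}

As an example, the shift vector $(k,l,m,n)$ of a quadratic line satisfies $m=\pm(l-k)$. The identity \eqref{strange} has $(k,l,m)=(1,-2,-1)$. Hence no line with these three exponents has a closed form, whatever $n$ and the coefficients are, unless $x$ or $abx/c$ is a fixed power of $q$.

\begin{rmk}
On a resonant line, Heine's transformations reduce $\Phi$ to a series with a fixed numerator parameter $q^j$. If $j\le0$, this series is a finite sum, and we obtain \eqref{bin}, \eqref{gauss} and their contiguous forms. If $j>0$, it is contiguous to $\sum_r x^r(b;q)_r/(c;q)_r$. We do not classify the closed forms in this last case.
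\end{rmk}

The proof has three steps:
\begin{itemize}
\item[] Step 1: Show that a closed form makes the contiguity relations reducible along the line (Section 2).
\item[] Step 2: Count the zeros of solutions near $u=0$ and $u=\infty$. This restricts the shift vector (Subsections 3.1 and 3.2).
\item[] Step 3: For the remaining shift vectors, derive identities of theta functions and solve them (Subsections 3.3--3.5).
\end{itemize}
The closed forms are listed in Section 4. The appendix deals with bilateral and terminating series.

\begin{rmk}
The symmetry group used in Section 2 is known (cf.\ [BR]). The comparison of solutions at $0$ and $\infty$ through elliptic functions goes back to Birkhoff. For the shift vector $(0,0,0,1)$, Theorem \ref{main1} follows from Roques' computation of Galois groups [Ro], and our argument for $\kappa=0$ in Subsection 3.5 is that of Lemma 2 in [Ro]. Lemma \ref{red} is a standard argument on hypergeometric solutions of recurrences (cf.\ Chapter 8 in [PWZ]).
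\end{rmk}

\section{Preliminaries}
In this section, we write the contiguity relations of $\phi$ in a form that is symmetric in four variables, and we restrict them to a line. Put $\theta(X):=(X,q/X)_\infty$, so that $\theta(qX)=\theta(1/X)=-X^{-1}\theta(X)$. We write $f\doteq g$ if $f$ is a monomial times $g$. The letters $i,j,k,l$, when used together as indices, denote a permutation of $0,1,2,3$.

\subsection{Contiguity matrices}
Put
\[
v(t):=\Bigl(\sum_{r\in\Z}q^{r^2}t^{2r},\ \sum_{r\in\Z}q^{r^2+r}t^{2r+1}\Bigr)^{\mathsf T}.
\]
Then
\begin{equation}\label{v}
v(1/t)=v(t),\qquad v(q^nt)=q^{-n^2}t^{-2n}v(t).
\end{equation}
Hence every nonzero linear combination of the entries of $v$ has the form $Ct^{-1}\theta(pt)\theta(t/p)$ with $C,p\in\C^\times$. In particular, by antisymmetry,
\begin{equation}\label{detv}
\det(v(t),v(t'))=Ct^{-1}\theta(tt')\theta(t/t')
\end{equation}
with a constant $C\ne0$.

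Let $\nu=(\nu_0,\nu_1,\nu_2,\nu_3)$, let $e_1,\dots,e_4$ be its elementary symmetric functions, and let $\tau_i$ replace $\nu_i$ by $\nu_i/q$. With $s=q^rt$, put
\[
A(s):=q^{r^2}t^{2r}(q\nu_0s,q\nu_3s,q\nu_1/s,q\nu_2/s)_\infty,\qquad S_j:=\sum_{r\in\Z}s^jA(s).
\]
For $j=0,\pm1$, these sums converge locally uniformly on $\{|\nu_i|<1\}$. We have
\[
(1-q\nu_0s)(1-q\nu_3s)A(qs)=q(s-\nu_1)(s-\nu_2)A(s).
\]
Dividing by $qs$ and summing over $r$, we obtain two expressions for one function:
\[
S':=(1-\nu_0\nu_3)S_1+(\nu_0+\nu_3)S_0=(1-\nu_1\nu_2)S_{-1}+(\nu_1+\nu_2)S_0.
\]
Put $\Psi:=(q\nu_0\nu_3,q\nu_1\nu_2)_\infty(S_0,S')^{\mathsf T}$. The operator $\tau_0$ multiplies $A(s)$ by $1-\nu_0s$ and the prefactor by $1-\nu_0\nu_3$. We compute $\tau_0S'$ from the second expression for $S'$, and then eliminate $S_{\pm1}$. This gives the case $i=0$ of
\begin{equation}\label{contig}
\tau_i\Psi=M_i\Psi,\qquad
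M_i:=\begin{pmatrix}1+\nu_i^2&-\nu_i\\-\nu_i(1-e_2+e_4)&1+\nu_i^2-\nu_ie_1\end{pmatrix}.
\end{equation}
The other cases follow, because $\Psi$ is unchanged by $\nu_0\leftrightarrow\nu_3$, by $\nu_1\leftrightarrow\nu_2$, and by $(\nu_0,\nu_3,t)\leftrightarrow(\nu_1,\nu_2,1/t)$. Note that $\det M_i=\prod_{j\ne i}(1-\nu_i\nu_j)$.

A solution $Z$ of \eqref{contig} that is holomorphic near $0$ satisfies $Z(\nu)=B(\nu)Z(q\nu)$, where $B$ is a polynomial matrix with $B(0)=I$. So it is entire and is determined by $Z(0)$. Since $\Psi=v(t)$ at $\nu=0$, we have the following.

\begin{prp}\label{Y}
There is a unique entire $2\times2$ matrix $Y(\nu)$ with $\tau_iY=M_iY$ for all $i$ and $Y(0)=I$. It is symmetric in $\nu_0,\dots,\nu_3$, and
\[
\Psi=Yv(t),\qquad\det Y=\prod_{i<j}(q\nu_i\nu_j)_\infty.
\]
\end{prp}

\subsection{Four solutions and a second fundamental matrix}
We introduce Heine's parameters by
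\begin{equation}\label{dict}
a=\frac1{\nu_0\nu_1},\qquad b=\frac1{\nu_0\nu_2},\qquad c=\frac{q\nu_3}{\nu_0},\qquad x=q\nu_1\nu_2.
\end{equation}
At $t=1/\nu_0$, the terms of $S_j$ with $r<0$ vanish, and we find
\[
S_0=(q,q/a,q/b,c)_\infty\,\phi(a,b;c;x),\qquad S_{-1}=\nu_0(q,q/a,q/b,c)_\infty\,\phi(a,b;c;x/q).
\]
Define the vector
\[
\Phi_0:=\bigl(\Phi(a,b;c;x),\ \nu_0\Phi(a,b;c;x/q)+(\nu_1+\nu_2)\Phi(a,b;c;x)\bigr)^{\mathsf T},
\]
and obtain $\Phi_i$ from it by exchanging $\nu_0$ and $\nu_i$. By Proposition \ref{Y},
\begin{equation}\label{Yv}
Yv(\nu_i)=(q)_\infty\Pi_i\Phi_i,\qquad\Pi_i:=\prod_{j\ne i}(q\nu_i\nu_j)_\infty.
\end{equation}
In particular, $\Phi_0$ is symmetric in $\nu_1,\nu_2,\nu_3$. This is Heine's transformation.

Jackson's transformation ((1.5.4) in [GR]) can be written as
\begin{equation}\label{jackson}
\Phi=\sum_{r=0}^\infty\frac{(-1)^rq^{r(r-1)/2}}{(q;q)_r}(cq^r,axq^r)_\infty\prod_{j=0}^{r-1}\bigl(bx-(abx+cx)q^j+acxq^{2j}\bigr).
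\end{equation}
Let $y^2=qe_4$. By \eqref{jackson}, $\Phi(a,b;c;x)$ and $\Phi(a,b;c;x/q)$ are entire functions of
\begin{equation}\label{vars}
c=\frac{q\nu_3}{\nu_0},\quad ax=\frac{q\nu_2}{\nu_0},\quad bx=\frac{q\nu_1}{\nu_0},\quad abx+cx=\frac{q(1+y^2)}{\nu_0^2}.
\end{equation}
These four quantities are invariant under the involution $\nu_i^*:=\nu_i/y$, $y^*:=1/y$. Hence $\Phi_i(\nu^*)=\operatorname{diag}(1,1/y)\Phi_i(\nu)$. Putting $Y^*:=\operatorname{diag}(1,y)Y(\nu^*)$, we get
\begin{equation}\label{Ystar}
Y^*v(\nu_i^*)=(q)_\infty\Pi_i^*\Phi_i,\qquad\Pi_i^*:=\prod_{j\ne i}(q\nu_i^*\nu_j^*)_\infty,
\end{equation}
where $q\nu_i^*\nu_j^*=1/(\nu_k\nu_l)$. Moreover, \eqref{detv} and \eqref{Yv} give, up to a nonzero constant and powers of the $\nu$'s,
\begin{equation}\label{W}
\det(\Phi_i,\Phi_j)\doteq\theta(\nu_i/\nu_j)\,\bigl(1/(\nu_i\nu_j),\,q\nu_k\nu_l\bigr)_\infty.
\end{equation}

\subsection{Lines and their symmetries}
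After the substitution $u\mapsto u^2$, a line is given by monomials $\nu_i$ and $y$. Let $n_i$ and $\kappa$ be their exponents, so that $n_0+n_1+n_2+n_3=2\kappa$. By \eqref{dict}, the line is non-resonant if and only if $\nu_i\nu_j\not\equiv1$ for all $i\ne j$. It is quadratic if and only if, for some labelling,
\[
\nu_i/\nu_j\equiv\nu_k/\nu_l\equiv\eta,\qquad\eta^2\equiv1,\quad\eta\not\equiv1.
\]
From now on, all lines are non-resonant. Then $\det Y$ and $\det Y^*$ do not vanish identically on the line, and \eqref{contig} gives
\begin{equation}\label{sys}
Y(qu)=M(u)Y(u),\qquad M\in GL_2(\C(u)).
\end{equation}
By \eqref{v} and \eqref{Yv}, $\Phi_i(qu)$ is a rational multiple of $M(u)\Phi_i(u)$.

Likewise $Y^*(qu)=M^*(u)Y^*(u)$, and $M^*$ is a rational multiple of $M$. To see this, consider the shift $\nu_i\mapsto q^{n_i}\nu_i$, $y\mapsto q^\kappa y$ at a generic point $\nu$. By \eqref{Yv} and \eqref{Ystar}, $\Phi_0,\Phi_1,\Phi_2$ are eigenvectors of $M^{-1}M^*$. They are pairwise independent by \eqref{W}. So $M^{-1}M^*$ is scalar, and it remains so on the line.

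An {\bf invariant covector} is a nonzero row vector $\ell\in\C(u)^2$ with
\[
\ell(qu)M(u)=\rho(u)\ell(u),\qquad\rho\in\C(u)^\times.
\]

\begin{lmm}\label{red}
If $\Phi$ is a finite sum of product terms, then there is an invariant covector.
\end{lmm}
\begin{proof}
The map $\ell\mapsto\ell\Phi_0$ is nonzero and $\C(u)$-linear, and the shift $u\mapsto qu$ on its image corresponds to a rational multiple of $\ell\mapsto\ell(qu)M$. If the map has a kernel, then the kernel is spanned by an invariant covector. Suppose that it is injective. The shifts of $\Phi$ span a nonzero difference module contained in a sum of one-dimensional modules $\C(u)g$. This module therefore has a one-dimensional submodule, whose preimage is spanned by an invariant covector.
\end{proof}

The following operations preserve non-resonance, quadraticity, and the existence of an invariant covector:
\begin{itemize}
\item[(S1)] permuting the $\nu_i$;
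\item[(S2)] $\nu\mapsto\nu^*$, which sends $(n_i,\kappa)$ to $(n_i-\kappa,-\kappa)$;
\item[(S3)] $u\mapsto1/u$, which sends $(n_i,\kappa)$ to $(-n_i,-\kappa)$;
\item[(S4)] multiplying one $\nu_i$ by a power of $q$ (and $y$ accordingly).
\end{itemize}
For (S4), we use that $M_i$ is invertible on the line. The first three operations also preserve the covector $(1,0)$ and the vanishing of some $\ell\Phi_i$. By (S1) and (S2), we may assume
\begin{equation}\label{norm}
\kappa\ge0,\qquad n_0\le n_1\le n_2\le n_3.
\end{equation}
We call the composite of (S2), (S3) and $i\mapsto3-i$ the {\bf reflection}. It replaces $n_i$ by $\kappa-n_{3-i}$ and preserves \eqref{norm}.

Proposition \ref{Y} and \eqref{vars} yield the following.

\begin{lmm}\label{mero}
At $u=0$, the matrix $Y$ is holomorphic if all $n_i\ge0$, the matrix $Y^*$ is meromorphic if all $n_i\ge\kappa$, and $\Phi_i$ is meromorphic if $n_i\le\min(0,\kappa,n_0,\dots,n_3)$. At $u=\infty$, the same holds with the inequalities reversed and $\min$ replaced by $\max$.
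\end{lmm}

We shall often use a fact that is clear from Laurent expansions: a product term with constant multiplier that is meromorphic at $0$ or at $\infty$ is a monomial.

\subsection{Zeros on the elliptic curve}
Put $E:=\C^\times/q^\Z$, and let $E[e]$ be its $e$-torsion subgroup. For a monomial $X\not\equiv1$ of exponent $\pm e$ with $e\ge0$, let $[X]$ be the divisor of $\theta(X)$ on $E$. It is empty if $e=0$. Otherwise it is a coset of $E[e]$, and consists of $e^2$ simple points. If $X$ and $X'$ have the same nonzero exponent, then either $X\equiv X'$ or $[X]$ and $[X']$ are disjoint.

Let $f$ be a product term that is holomorphic on $\C^\times$. Its zeros near $0$ form a $q$-periodic divisor. We write $\delta(f)$ for the degree of this divisor on $E$. By the argument principle, $-\delta(f)$ is the order at $0$ of the multiplier of $f$. We have $\delta(f)\ge0$, with equality if $f$ is meromorphic at $0$.

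\begin{lmm}\label{cover}
Suppose that a coset $H$ of $E[e]$ is covered by cosets $H_j$ of $E[e_j']$, $1\le j\le J$, where $e,e_j'>0$.
\begin{itemize}
\item[{\rm(1)}] If $J\le3$, then $H\subset H_j$ and $e\mid e_j'$ for some $j$.
\item[{\rm(2)}] If $J\le6$ and all $e_j'<e$, then at least four of the $e_j'$ equal $e/2$.
\end{itemize}
\end{lmm}
\begin{proof}
The set $H\cap H_j$ is empty or has $\gcd(e,e_j')^2$ points. So $H_j$ either contains $H$ or contains at most a quarter of it. This proves (1).

In (2), $H_j$ contains at most $1/9$ of $H$ unless $e_j'=e/2$. Since $2/4+4/9<1$, at least three $e_j'$ equal $e/2$. If exactly three do, then some coset of $E[e/2]$ in $H$ misses these three $H_j$ and is covered by the others. This contradicts (1).
\end{proof}

\section{Determination of the reducible lines}
In this section, we prove that a line with an invariant covector $\ell$ is quadratic. We assume \eqref{norm}, and we scale $\ell$ so that its entries are polynomials without a common zero. Put
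\[
f_i:=\ell\Phi_i,\qquad\gamma(t):=\ell Yv(t),\qquad\gamma^*(t):=\ell Y^*v(t).
\]
For a monomial $t$, each of these functions is zero or a holomorphic product term, and
\begin{equation}\label{gf}
\gamma(\nu_i)=(q)_\infty\Pi_if_i,\qquad\gamma^*(\nu_i^*)=(q)_\infty\Pi_i^*f_i.
\end{equation}
The nonzero entries of $\ell Y$ have the same multiplier $\rho$. Hence $\delta:=-\operatorname{ord}_0\rho\ge0$. Writing $z^-:=\max(-z,0)$, we obtain from \eqref{v} and \eqref{gf}
\begin{equation}\label{delta}
\delta(f_i)=\delta+2n_i^2-\sum_{j\ne i}\bigl((n_i+n_j)^-\bigr)^2\qquad\text{if }f_i\ne0.
\end{equation}
The ratio of the entries of $\ell Y$ is $q$-periodic. So, if $Y$ is meromorphic at $0$ or at $\infty$, then $\ell Y$ is a scalar function times a constant vector. The same holds for $Y^*$.

\subsection{The case $n_0<0$}
\begin{lmm}\label{nonzero}
Let $n_0<0$. Suppose that $f_i=0$, where $i\in\{0,1\}$ and $n_i\le0$. Then $i=1$ and $n_1=0<n_2$.
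\end{lmm}
\begin{proof}
Suppose first that $n_3\le\kappa$. Then $Y^*$ is meromorphic at $\infty$, so $\gamma^*(\nu_i^*)=0$ forces $\nu_i^*$ to be constant. Thus $n_i=\kappa$, so $\kappa=0$, and all $n_j\le0$. This contradicts $n_0<0$ and $\sum n_j=0$. Therefore $n_3>\kappa$, and $\Phi_3$ is meromorphic at $\infty$.

Since $f_i=0$, we have $\Phi_i=h\cdot(\ell_2,-\ell_1)^{\mathsf T}$ with $h$ holomorphic on $\C^\times$. Hence $\det(\Phi_i,\Phi_3)=hf_3$. By \eqref{W}, this determinant is nonzero and vanishes on $[\nu_3/\nu_i]$. Since $f_3$ has no zeros near $\infty$, the function $h$ vanishes at all points near $\infty$ that lie over $[\nu_3/\nu_i]$.

For every constant $p$, the function $h$ also divides
\[
\det(\Phi_i,Y^*v(p))\doteq\theta(p\nu_i^*)\theta(\nu_i^*/p)\prod_{j\ne i}\bigl(1/(\nu_i\nu_j)\bigr)_\infty.
\]
As $p$ is arbitrary, every zero of $h$ is a zero of the last product. Its $j$-th factor has zeros near $\infty$ only if $n_i+n_j<0$. By Lemma \ref{cover}(1), there are $j\ne i$ and an integer $r\ge1$ with
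\[
[\nu_3/\nu_i]\subset[\nu_i\nu_j],\qquad-(n_i+n_j)=r(n_3-n_i).
\]
Then $n_j\le-n_3<0$, so $j\ne3$. If $r=1$, then $\nu_3/\nu_i\equiv1/(\nu_i\nu_j)$, and the line is resonant. So $r\ge2$, and $n_j\le n_i-2n_3$. With $l$ the remaining index,
\[
0\le2\kappa=n_i+n_j+n_l+n_3\le2n_i+(n_l-n_3)\le0.
\]
Hence $n_i=0$ and $n_l=n_3>0$. This gives $i=1$ and $l=2$.
\end{proof}

\begin{lmm}\label{tie}
If $n_0<0$, then $n_0=n_1$.
\end{lmm}
\begin{proof}
By Lemmas \ref{nonzero} and \ref{mero}, $f_0\ne0$ and $\delta(f_0)=0$. Put $N:=-n_0$ and $z_j:=(n_0+n_j)^-$. Then \eqref{delta} gives $\delta=z_1^2+z_2^2+z_3^2-2N^2$.

Suppose that $n_1\ge0$ and $n_2>0$. Then $z_1\le N$ and $z_2,z_3<N$. Also $z_1+z_2+z_3\le2N$: either some $z_j$ is $0$, or the sum equals $3N-(n_1+n_2+n_3)=2N-2\kappa$. These inequalities give $\delta<0$, a contradiction.

So $n_1<0$ or $n_2\le0$. Then $n_1\le0$, and $f_1\ne0$ by Lemma \ref{nonzero}. By \eqref{delta},
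\[
\delta(f_1)=g(n_1)-g(n_0),\qquad g(s):=2s^2-\bigl((s+n_2)^-\bigr)^2-\bigl((s+n_3)^-\bigr)^2.
\]
For real $s<n_1$, the number $(s+n_2)^-+(s+n_3)^-$ is one of $0$, $-s-n_2$ and $-2s-n_2-n_3$. Each of these is less than $-2s$, because $s<0$, $s<n_2$ and $n_2+n_3>0$. Thus $g'(s)<0$. Since $\delta(f_1)\ge0$, we conclude that $n_0=n_1$.
\end{proof}

By reflection, $n_3>\kappa$ implies $n_2=n_3$. Moreover, $n_0=n_1<0$ implies $n_3>\kappa$, and $n_2=n_3>\kappa$ implies $n_0<0$. So, unless $0\le n_i\le\kappa$ for all $i$, we have $n_0=n_1<0$ and $n_2=n_3$. In that case, Lemma \ref{nonzero} and its reflection show that no $f_i$ is zero.

\subsection{The case $0\le n_i\le\kappa$}
Here $\kappa>0$, $Y$ is holomorphic at $0$, and $Y^*$ is meromorphic at $\infty$. Hence there are constants $p,p^*$ and functions $h,h^*$ of $u$ such that
\begin{equation}\label{T}
\gamma(t)=h\,t^{-1}T(t),\qquad\gamma^*(t)=h^*t^{-1}T^*(t),
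\end{equation}
where $T(t):=\theta(pt)\theta(t/p)$ and $T^*(t):=\theta(p^*t)\theta(t/p^*)$. If $f_i$ were zero, then both $\nu_i$ and $\nu_i^*$ would be constant, and $\kappa$ would be $0$. So no $f_i$ is zero. We eliminate $h,h^*,f_i,f_j$ from \eqref{gf} and use $(qX,1/X)_\infty\doteq\theta(X)$. This gives
\begin{equation}\label{star}
T(\nu_i)\,T^*(\nu_j^*)\,\theta(\nu_j\nu_k)\,\theta(\nu_j\nu_l)\doteq T(\nu_j)\,T^*(\nu_i^*)\,\theta(\nu_i\nu_k)\,\theta(\nu_i\nu_l).
\end{equation}
No factor here vanishes identically.

\begin{lmm}
We have $n_0=n_1$ and $n_2=n_3$.
\end{lmm}
\begin{proof}
We may assume that $n_0<n_3$, so that $e:=n_2+n_3>\kappa$. Take $(i,j)=(3,0)$ in \eqref{star}. The right side vanishes on $[\nu_2\nu_3]$, a coset of $E[e]$. The exponents of the six theta factors on the left are, up to sign,
\[
n_3,\quad n_3,\quad\kappa-n_0,\quad\kappa-n_0,\quad n_0+n_1,\quad n_0+n_2.
\]
All are less than $e$. By Lemma \ref{cover}(2), at least four equal $e/2$. Now $n_3=e/2$ means $n_2=n_3$, and $\kappa-n_0=e/2$ means $n_0=n_1$.

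If only one of these two equalities holds, then $n_0+n_1=n_0+n_2=e/2$. So $(n_i)$ is $(0,2,2,2)e/4$ or $(1,1,1,3)e/4$. In both cases, the left side has four factors of exponent $\pm e/2$ and two of exponent $\pm3e/4$. The factor $\theta(\nu_3\nu_1)\theta(\nu_3\nu_2)$ on the right has $2e^2$ zeros, counted with multiplicity. At these points the left side has at most $4(e/2)^2+4(e/4)^2<2e^2$ zeros, a contradiction.
\end{proof}

Combining the two cases, we have the following.

\begin{prp}\label{shift}
If $\ell$ is an invariant covector, then $\ell\Phi_i\ne0$ for all $i$. Under \eqref{norm},
\[
(n_0,n_1,n_2,n_3)=(d,d,d',d'),\qquad d\le d',\quad d+d'=\kappa,\quad d'>0.
\]
\end{prp}

Thus $\eta:=\nu_1/\nu_0$ and $\eta':=\nu_3/\nu_2$ are constants. The line is quadratic if $\eta\not\equiv1$ and
\begin{equation}\label{diag}
\nu_0\nu_2\equiv\nu_1\nu_3,\qquad\nu_0\nu_3\equiv\nu_1\nu_2.
\end{equation}

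\subsection{The case $\eta\equiv1$ or $\eta'\equiv1$}
\begin{lmm}\label{log}
If $\eta\equiv1$ or $\eta'\equiv1$, then $d=d'$ and the line is quadratic.
\end{lmm}
\begin{proof}
By reflection and (S4), we may assume that $\nu_1=\nu_0$. Let $\partial:=\nu_1\partial/\partial\nu_1$, acting on functions of the four independent variables $\nu_i$. Apply $\partial$ to the identity
\[
Y\bigl(v(\nu_1)/\Pi_1-v(\nu_0)/\Pi_0\bigr)=(q)_\infty(\Phi_1-\Phi_0)
\]
and to its analogue for $Y^*$, and then restrict to the line. The bracket vanishes there, so the derivative of $Y$ or $Y^*$ does not appear. Let a dot denote $t\,d/dt$, and put $L(X):=X\frac d{dX}\log(X)_\infty$ and $G:=\ell\,\partial(\Phi_1-\Phi_0)/f_0$. We obtain
\begin{align}
\dot\gamma(\nu_0)/\gamma(\nu_0)&=G+L(q\nu_0\nu_2)+L(q\nu_0\nu_3),\label{log1}\\
\dot\gamma^*(\nu_0^*)/\gamma^*(\nu_0^*)&=G+L(1/(\nu_0\nu_2))+L(1/(\nu_0\nu_3)).\label{log2}
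\end{align}

Let $d<0$. By \eqref{vars}, the right side of \eqref{log1} is meromorphic at $u=0$. By \eqref{v}, the left side increases by $-2d\ne0$ under $u\mapsto qu$. A Laurent series cannot do this, since its constant term is unchanged.

Let $d\ge0$, so that \eqref{T} holds. Put $Z(X):=X\frac d{dX}\log\theta(X)$. Subtracting \eqref{log2} from \eqref{log1}, we get
\[
Z(p\nu_0)+Z(\nu_0/p)-Z(p^*\nu_0^*)-Z(\nu_0^*/p^*)=Z(\nu_0\nu_2)+Z(\nu_0\nu_3)+\text{const}.
\]
If $X$ has exponent $e\ne0$, then $Z(X)\,du/u$ has residue $1/e$ at each point of $[X]$. The exponent of $\nu_0^*$ is $-d'$. Hence
\begin{equation}\label{res}
\frac1d\dv T(\nu_0)+\frac1{d'}\dv T^*(\nu_0^*)=\frac1\kappa\bigl([\nu_0\nu_2]+[\nu_0\nu_3]\bigr),
\end{equation}
where the first term is omitted if $d=0$.

If $d=0$, then $d'=\kappa$. We substitute \eqref{res} into \eqref{star} with $(i,j)=(3,0)$, and find $\dv T(\nu_3)+2[\nu_0\nu_2]=[\nu_2\nu_3]$. This is impossible, because the right side has only simple points.

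If $d>0$, then at a zero of $T(\nu_0)$ the left side of \eqref{res} is at least $1/d\ge2/\kappa$. It follows that $d=d'$, that $\nu_2\equiv\nu_3$, and that $\dv T(\nu_0)+\dv T^*(\nu_0^*)=[\nu_0\nu_2]$. The last divisor has only simple points, so $p^2\not\equiv1$. It contains the points where $\nu_0=p^{\pm1}$, so the constant $\xi:=\nu_2/\nu_0$ satisfies $\xi p^2\equiv\xi p^{-2}\equiv1$. Thus $\nu_2/\nu_0\equiv\nu_3/\nu_1\equiv\xi$, with $\xi^2\equiv1$ and $\xi\not\equiv1$.
\end{proof}

In the rest of this section, we assume that $\eta\not\equiv1$ and $\eta'\not\equiv1$.

\subsection{The case $d>0$}
We use \eqref{star} with $(i,j)=(0,1)$. On each side, the exponents are $d,d,d',d',\kappa,\kappa$ up to sign.

Let $d<d'$. By Lemma \ref{cover}(2), the zeros of $T(\nu_0)T^*(\nu_1^*)$ cover neither $[\nu_0\nu_2]$ nor $[\nu_0\nu_3]$. So each of these two cosets equals $[\nu_1\nu_2]$ or $[\nu_1\nu_3]$. Since $\eta\not\equiv1$, we obtain \eqref{diag}.

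Let $d=d'$. Then any labelling of the $\nu_i$ is allowed, and by Lemma \ref{log} we may assume that they are pairwise incongruent. The function $T(\nu_0)T^*(\nu_1^*)$ has $\kappa^2$ zeros, while $\theta(\nu_0\nu_2)\theta(\nu_0\nu_3)$ has $2\kappa^2$. Hence at least one congruence in \eqref{diag} holds. As this is true for every labelling, at least two of
\[
\nu_0\nu_1\equiv\nu_2\nu_3,\qquad\nu_0\nu_2\equiv\nu_1\nu_3,\qquad\nu_0\nu_3\equiv\nu_1\nu_2
\]
hold. After relabelling, we have \eqref{diag}.

\subsection{The case $d\le0$}
Here $f_0,f_1$ are meromorphic at $0$, and $f_2,f_3$ are meromorphic at $\infty$. Put $w_{ij}:=\nu_i\nu_j$ for $i\in\{0,1\}$ and $j\in\{2,3\}$. These four monomials have exponent $\kappa\ge0$. By \eqref{gf}, the quotients
\[
\frac{\gamma(\nu_1)}{\gamma(\nu_0)}\qquad\text{and}\qquad\frac{\gamma(\nu_3)\,\theta(w_{02})\theta(w_{12})}{\gamma(\nu_2)\,\theta(w_{03})\theta(w_{13})}
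\]
are meromorphic at $0$ and at $\infty$, respectively. Both have constant multipliers, so both are monomials.

Put $X:=1/(\nu_0\nu_1)$ and $K(w):=\theta(Xw)/\theta(w)$. For $j=2,3$, we apply $\ell Y$ to
\[
\det(v(\nu_0),v(\nu_1))\,v(\nu_j)=\det(v(\nu_j),v(\nu_1))\,v(\nu_0)-\det(v(\nu_j),v(\nu_0))\,v(\nu_1)
\]
and use \eqref{detv}. Because the two quotients above are monomials, there are monomials $\mu_{ij}$ such that
\begin{equation}\label{four}
\begin{aligned}
H:=\frac{\theta(X)\,\gamma(\nu_2)}{\gamma(\nu_0)\theta(w_{02})\theta(w_{12})}&=\mu_{02}K(w_{02})+\mu_{12}K(w_{12})\\
&=-\mu_{03}K(w_{03})-\mu_{13}K(w_{13}).
\end{aligned}
\end{equation}

Suppose that \eqref{diag} fails. Then some $w_{ij}$ is congruent to none of the other three. The multipliers of the four terms in \eqref{four} differ by constant factors, and terms with different multipliers are linearly independent. We keep the terms that have the same multiplier as the $w_{ij}$-term, and combine congruent $w$'s by means of $K(qw)\doteq K(w)$. We obtain
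\begin{equation}\label{rel}
\sum_{w\in S}\mu_wK(w)=0,\qquad2\le|S|\le4,
\end{equation}
where the $w\in S$ are pairwise incongruent, the $\mu_w$ are monomials, and all terms have the same multiplier. We show that this is impossible.

\paragraph{$\kappa=0$.}
The $w$ are constants, and $X$ has exponent $-2d>0$. Terms whose $\mu_w$ have different exponents modulo $2d$ involve different powers of $u$. Replacing $w$ by $qw$ changes the exponent of $\mu_w$ by $\pm2d$. So we may assume that all $\mu_w$ have the same exponent. The expansion
\[
(q)_\infty\theta(Xw)=\sum_{r\in\Z}q^{r(r-1)/2}(-Xw)^r
\]
then gives $\sum_wc_ww^r=0$ for all $r\in\Z$, with nonzero constants $c_w$. This is impossible for distinct $w$.

\paragraph{$\kappa>0$.}
The sets $[w]$, $w\in S$, are disjoint, so no term of \eqref{rel} has a pole. Thus $X$ takes values in $q^\Z$ on each $[w]$. By non-resonance, $X$ is not constant. Therefore $r:=-2d/\kappa$ is a positive integer, and $X\equiv w^r$ for all $w\in S$. Since $|S|\ge2$, we have $r\ge2$.

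The function
\[
\|\theta(z)\|:=|\theta(z)|\exp\Bigl(\frac{(\log|z|)^2}{2\log|q|}-\frac{\log|z|}2\Bigr)
\]
is invariant under $z\mapsto qz$. Write $|\mu_wK(w)|=C_w(u)\,\|\theta(Xw)\|/\|\theta(w)\|$. Each $\log(C_w/C_{w'})$ is an affine function of $\log|u|$. It is $q$-periodic because the multipliers agree, so it is constant. Choose $w$ with $C_w$ maximal, and evaluate \eqref{rel} at a point of $[w]$. There the quotient of norms equals $r+1$ for $w$, and equals $1$ for each $w'\ne w$. Hence $r+1\le|S|-1$, which forces $r=2$ and $|S|=4$.

In this remaining case, the four $w_{ij}$ are pairwise incongruent and $w_{ij}^2\equiv X$. So $\eta$, $\eta'$ and $\eta\eta'$ are the three points of order two on $E$. Let $\wp$ be the Weierstrass function of $E$. The function $\wp(w)-\wp(w^2)$ has the same divisor as $\theta(w^3)/(\theta(w)\theta(w^2)^2)$. Since the four terms have the same multiplier,
\[
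\mu_{ij}K(w_{ij})=c_{ij}\,\mu\,\theta(X)^2\bigl(\wp(w_{ij})-\wp(X)\bigr)
\]
for one monomial $\mu$ and nonzero constants $c_{ij}$. Comparing the double poles on $[w_{ij}]$ in \eqref{four}, we see that each $c_{ij}$ is a quarter of the sum of all four. Hence
\[
\sum_{i,j}\wp(w_{ij})=4\wp(X),\qquad H\doteq\theta(X)^2\bigl(\wp(w_{02})+\wp(w_{12})-2\wp(X)\bigr).
\]
Take any point with $X\in\eta'q^\Z$. There $w_{02}w_{03}$ and $w_{12}w_{13}$ lie in $q^\Z$. So $\wp(w_{02})=\wp(w_{03})$ and $\wp(w_{12})=\wp(w_{13})$, and therefore $H=0$. At such a point, $X$ and the $w_{ij}$ are not in $q^\Z$, and neither is $\nu_2\nu_3=Xw_{02}w_{13}\in\eta\eta'q^\Z$. By \eqref{four} and \eqref{gf}, $f_2$ vanishes there. These points accumulate at $\infty$, where $f_2$ is meromorphic. So $f_2=0$, contrary to Proposition \ref{shift}.

\medskip
Thus \eqref{diag} holds in this case too, and we have proved the following.

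\begin{prp}\label{quad}
A non-resonant line with an invariant covector is quadratic.
\end{prp}

\section{The list of special values}
In this section, we list the closed forms and finish the proofs of both theorems.

\subsection{Closed forms}
If $\Phi$ has a closed form, then the line is quadratic by Lemma \ref{red} and Proposition \ref{quad}.

Conversely, let the line be quadratic. Since $\Phi_0$ is symmetric in $\nu_1,\nu_2,\nu_3$, we may assume that $c\equiv a/b\equiv\eta$. Multiplying $\nu_1$ and $\nu_3$ by powers of $q$, we reach one of the following cases. The evaluations follow from \eqref{bin} with bases $q^2$ and $p$.
\begin{align*}
&\text{(i) }\eta=-1:&\phi(a,-a;-q;x)&=\frac{(a^2x;q^2)_\infty}{(x;q^2)_\infty},\\
&\text{(ii) }\eta=p=\pm\sqrt q:&\phi(a,ap;p;x)&=\frac12\left\{\frac{(a\sqrt x;p)_\infty}{(\sqrt x;p)_\infty}+\frac{(-a\sqrt x;p)_\infty}{(-\sqrt x;p)_\infty}\right\}.
\end{align*}
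By \eqref{contig} and \eqref{Yv}, the original $\Phi$ is a linear combination of the new $\Phi(a,b;c;x)$ and $\Phi(a,b;c;x/q)$, with rational coefficients. In case (i), these are two product terms. In case (ii), replacing $x$ by $x/q$ multiplies each of the two products by a rational function of $a$ and $\sqrt x$. So two terms suffice in both cases. This proves Theorem \ref{main1}.

\subsection{Product formulas}
By \eqref{dict}, the condition in Theorem \ref{main2} says that
\begin{equation}\label{pm}
\nu=(\alpha,-\alpha,\beta,-\beta)\quad\text{up to order}.
\end{equation}
Under this condition, (i) and Heine's transformation give \eqref{q2} or \eqref{BD}.

Conversely, let $\Phi$ be a product term. The map $\ell\mapsto\ell\Phi_0$ is injective, since its kernel would otherwise contradict Proposition \ref{shift}. Hence $\ell=(1,0)$ is an invariant covector. In other words, the three term relation degenerates, as in the method of [Eb] and [Ya]. By (S1)--(S3), we may assume that the exponents are as in Proposition \ref{shift}.

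\paragraph{$d<0$.}
The line is quadratic and $d\ne d'$, so $\eta^2\equiv1$ and $\eta\not\equiv1$. By \eqref{jackson}, $f_0$ and $f_1$ tend to $(q\eta)_\infty\ne0$ and $(q/\eta)_\infty\ne0$ as $u\to0$. So the monomial $\gamma(\nu_1)/\gamma(\nu_0)$ of Subsection 3.5 is constant, and its multiplier $\eta^{-2d}$ equals $1$. Thus $\eta$ is a root of unity, and hence $\eta=-1$. By reflection, $\eta'=-1$.

\paragraph{$d=0$.}
The first row of $Y$ has constant direction on the line. Let $R_1,R_2$ be the rows of $Y(\nu_0,\nu_1,0,0)$. They are independent, since their determinant is $(q\nu_0\nu_1)_\infty$. By \eqref{contig}, the first row of $Y$ is
\[
R_1-\frac q{1-q}(\nu_2+\nu_3)R_2+O(u^{2d'}).
\]
So $\nu_2+\nu_3=0$. By reflection, $\nu_0+\nu_1=0$.

\paragraph{$d>0$.}
The first row of $Y$ has constant direction and $Y(0)=I$. So the entry $Y_{12}$ vanishes on the line. By \eqref{contig}, its linear part is $-qe_1/(1-q)$. If $d<d'$, then the coefficient of $u^d$ gives $\nu_0+\nu_1=0$, and reflection gives $\nu_2+\nu_3=0$.

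If $d=d'$, then each homogeneous part of $Y_{12}$ vanishes on the line, and in particular $e_1=0$. Comparing coefficients in \eqref{contig}, we find that the coefficients of $\nu_0^3$, $\nu_0^2\nu_1$ and $\nu_0\nu_1\nu_2$ in $Y_{12}$ are
\[
c_1=-\frac{q^4}{(q;q)_3},\qquad c_2=-\frac{q^4}{(1-q)(q;q)_2},\qquad c_3=\frac{q^2(1-2q)}{(1-q)^3}.
\]
So, when $e_1=0$, the cubic part of $Y_{12}$ equals
\[
(3c_1-3c_2+c_3)e_3=\frac{q^2(1+q)}{1-q^3}\,e_3.
\]
Hence $e_1=e_3=0$, and $\prod_i(z-\nu_i)$ is an even polynomial in $z$.

\medskip
In every case we have \eqref{pm}. This proves Theorem \ref{main2}.

\appendix
\section{Bilateral and terminating series}
Proposition \ref{quad} concerns the system \eqref{sys} and not one particular solution. In this appendix, we apply it to other solutions.

\subsection{Bilateral series}
The sum $S_0$ of Subsection 2.1 is
\[
(q\nu_0t,q\nu_3t,q\nu_1/t,q\nu_2/t)_\infty\ {}_2\psi_2\bigl(t/\nu_1,t/\nu_2;\,q\nu_0t,q\nu_3t;\,q,\,q\nu_1\nu_2\bigr),
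\]
and every ${}_2\psi_2$ with nonzero parameters has this form. Thus the first entry of $Yv(t)$ is the entire normalization of ${}_2\psi_2$.

Let $\nu$ be a non-resonant line and let $t$ be any monomial. Then this entry has a closed form if and only if the line is quadratic. For necessity, the proof of Lemma \ref{red} applies with $Yv(t)$ in place of $\Phi_0$. For sufficiency, choose $i,j$ with $\nu_i\not\equiv\nu_j$. By \eqref{detv} and \eqref{Yv}, $Yv(t)$ is a combination of $\Phi_i$ and $\Phi_j$ whose coefficients are product terms or zero. The entries of $\Phi_i$ and $\Phi_j$ have closed forms by Subsection 4.1.

\subsection{Terminating series}
Consider a non-resonant line and a point $u_0$. Suppose that, for all large $r$, the parameter $a$ lies in $\{1,q^{-1},q^{-2},\dots\}$ at $u=q^ru_0$, and that the terminating sum $\phi$ has a well-defined value $\phi_r$ there. Suppose also that $(\phi_r)$ is not eventually zero, and that it is a finite sum of sequences $(g_r)$ with $g_{r+1}/g_r$ rational in $q^r$. Then the line is quadratic.

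To prove this, we pass to even or odd $r$, so that the $\nu_i$ are monomials. The vector $\Phi_0/(c,x)_\infty$ satisfies a rational multiple of the system \eqref{sys}. As an identity in $\nu$, this relation restricts to each hypersurface $a=q^{-s}$, where it relates terminating sums. Its poles lie on finitely many divisors on which some $\nu_i\nu_j$, or a non-constant $c$, is a power of $q$. The points $q^ru_0$ avoid these divisors for large $r$. Hence $\phi_r$ is the first entry of a solution of the relation. The proof of Lemma \ref{red}, applied to germs of sequences at $r=\infty$, gives an invariant covector, and Proposition \ref{quad} applies.

\end{document}
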